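\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Price Dispersion and Pass-through in Arbitrary Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which price distributions can arise when consumers compare only some sellers? For firms with a common cost, we give a complete answer that covers any number of firms, any pattern of consideration, any private information about it, and every equilibrium. A distribution of transaction margins is an equilibrium outcome if and only if it has a density $h$ on $(0,1)$ with $\mu^3h(\mu)$ nondecreasing. Equivalently, it is a mixture of symmetric duopoly outcomes. When the distribution of the number of quotes is given, two further conditions complete the characterization. The resulting set has an explicit least element, the counterpart of the upper bound of Bergemann, Brooks, and Morris. Under standard curvature conditions, we obtain the consumer-optimal market and the exact ranges of welfare and pass-through. We also bound cost from a single cross-section of prices.
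\end{abstract}
\maketitle

\section{Introduction}

When consumers see different sets of sellers, firms randomize and identical goods sell at different prices. \citet{AW} show that incidence in such a market is governed by the equilibrium distribution of normalized margins, which does not vary with demand or cost. To use this reduction one has to know the distribution, and it is known only for special patterns of consideration. A tractable general solution is unlikely to exist: computing an approximate equilibrium is PPAD-complete even when no consumer sees more than two firms \citep{HS}.

This paper finds all the distributions of transaction margins that equilibrium can produce, without solving the game. Theorem~\ref{thm:cubic} shows that \textbf{every equilibrium of every market generates the same transaction prices as a mixture of symmetric duopolies}. In terms of densities, the model imposes one restriction and no other: the density of margins, multiplied by the cube of the margin, is nondecreasing. We call this the \emph{cubic law}.

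An analyst often also knows how many quotes consumers collect, though not from which firms. Theorem~\ref{thm:main} characterizes the margin distributions consistent with any such data. They are those that obey the cubic law, give firms at least the value of their captive consumers, and satisfy an undercutting inequality. Theorem~\ref{thm:envelope} then constructs the least and most dispersed distributions at each level of industry profit. Each is an equilibrium outcome of a finite market without private information.

The characterization has three uses. First, it gives sharp bounds on pass-through. Symmetric duopolies span the possible average rates for every demand function. Given data on the number of quotes, the exact range is explicit for unit, linear, and exponential demand. Second, it identifies the market that is best for consumers. The usual symmetric market is best only when all comparison shoppers collect the same number of quotes. Third, it bounds cost from prices alone, since the density of prices can fall quickly only where markups are small.

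\subsection{Road map} We describe markets in \S\ref{sec:model} and prove the cubic law in \S\ref{sec:cubic}. In \S\ref{sec:char} we fix the distribution of the number of quotes, and in \S\ref{sec:env} we find the extremal outcomes. Pass-through and welfare are the subject of \S\ref{sec:pass}, applications follow in \S\ref{sec:app}, and \S\ref{sec:ext} discusses scope. The constructions are in the appendices.

\subsection{Related Literature}

The model descends from \citet{Varian} and \citet{BJ}. \citet{AV22} allow arbitrary consideration sets and solve several classes of markets, including symmetric interactions and triopoly. \citet{AW} connect this model to the theory of incidence of \citet{WF}, and we use their change of variables and their pass-through formula.

The closest paper is \citet{BBM}. They fix the distribution of the number of quotes, allow any information structure, and find the greatest equilibrium distribution of sale prices under first-order stochastic dominance.\footnote{See \citet{Albrecht} for related results on firm-optimal information.} We characterize the whole set of which theirs is the greatest element. We borrow two of their ideas: summing the incentive constraints for uniform price cuts across firms, and drawing firms' types independently subject to a condition on the most aggressive type. The distribution $\overline H$ below is theirs, and the range of pass-through under unit demand already follows from their work. Our additional restrictions come from combining price cuts with price increases inside a band of prices. Most of our work goes into showing that there are no others.

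For duopoly with public segmentation, \citet{AV19} write consumer surplus as a concave function of profit and show that asymmetry and segmentation spread the distribution of profit per consumer. \citet{CSZ} find optimal segmentations by decomposing a duopoly into symmetric and nested segments. \citet{Tekdir} combines these results to describe all feasible pairs of profit and consumer surplus. Corollary~\ref{cor:duopoly} implies that his set does not grow when one allows more firms or private signals. Theorem~\ref{thm:pass} finds the smaller set that remains when the distribution of quotes is known.

\citet{BLN} and \citet{HS} study networks in which consumers see at most two firms and firms have no private information. Hajiaghayi and Shin also work with reciprocal prices and with the profit-weighted sum of the firms' distributions, which they show is determined by the vector of profits. That sum is essentially our function $r$, and we claim no priority for its properties in such networks. Finally, \citet{HongShum} recover search behavior from prices in a symmetric equilibrium. In \S\ref{sec:app} we ask what transaction prices reveal without symmetry.

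\section{Model}\label{sec:model}

Consumers have total mass one. Those who consider no firm play no role and are left out.

\begin{definition}
A \emph{market} consists of a finite set of firms $N$, a random nonempty consideration set $S\subseteq N$, and signals $(\theta_i)_{i\in N}$ in standard Borel spaces, jointly distributed with $S$. Its \emph{count distribution} is $\beta_k\coloneqq\Prob(|S|=k)$. The market is \emph{plain} if the signals are constant.
\end{definition}

Plain markets are the consideration structures of \citet{AV22} and \citet{AW}. Signals allow for segmentation and for private data about consumers, as in \citet{BBM}. A consumer with $|S|=1$ is \emph{captive}.

Firms have a common marginal cost $c\in(0,1)$. Each observes its own signal and posts a price in $[c,1]$, possibly at random. The consumer buys $x(p)$ units at the lowest price $p$ in $S$, with ties broken uniformly. Equilibrium means Bayes--Nash equilibrium.

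\begin{assumption}\label{ass}
Demand $x$ is positive, nonincreasing, and continuously differentiable on $(0,1]$, and $\varepsilon(p)\coloneqq-(p-c)x'(p)/x(p)<1$ on $[c,1]$.
\end{assumption}

Following \citet{AW}, we replace the price $p$ by the \emph{margin}
\[
\mu=\frac{(p-c)x(p)}{(1-c)x(1)}\in[0,1].
\]
This map is an increasing bijection, whose inverse we denote by $\phi(\mu,c)$. A firm's profit is a constant times its margin times its probability of selling. The game in margins therefore involves neither $x$ nor $c$. Holding an equilibrium of that game fixed, implicit differentiation gives their pass-through formula
\begin{equation}\label{eq:phi}
\phi_c(\mu,c)=\frac{1-p}{(1-c)(1-\varepsilon(p))},\qquad p=\phi(\mu,c).
\end{equation}

\begin{definition}
The \emph{transaction margin} is $M\coloneqq\min_{i\in S}\mu_i$. A distribution $H$ on $[0,1]$ \emph{arises} in a market if it is the law of $M$ in some equilibrium.
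\end{definition}

We call $\E M$ \emph{industry profit}. Placing two markets with disjoint sets of firms side by side mixes their count distributions and their margin distributions. If both are plain, so is the result.

It is convenient to use the reciprocal margin $t=1/\mu$, so that a higher $t$ is a more aggressive offer. For $M\sim H$ and $w\ge1$, let
\[
z(w)\coloneqq\Prob(M\ge1/w),\qquad r(w)\coloneqq\E\left[M\one\{M\ge1/w\}\right],\qquad R(w)\coloneqq\int_1^wr(t)\,dt.
\]
Thus $z(w)$ is the mass of consumers who pay a margin of at least $1/w$, and $r(w)$ is the profit earned on them. We have $dz=t\,dr$ on $[1,\infty)$, so $r$ determines $H$. Also,
\begin{equation}\label{eq:R}
R(w)=wr(w)-z(w)=w\,\E\left[(M-1/w)^+\right].
\end{equation}
Write $H'\preceq H$ if $\int\psi\,dH'\le\int\psi\,dH$ for all continuous, nondecreasing, convex $\psi$. This is the \emph{increasing convex order}. By \eqref{eq:R}, it is the pointwise order of the associated functions $R$. If the means are equal, the inequality extends to all continuous convex $\psi$, and $H$ is a mean-preserving spread of $H'$ \citep[\S3.A and \S4.A]{SS}.

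\section{The Duopoly Representation}\label{sec:cubic}

\subsection{Symmetric Duopolies}
Fix $\rho\in(0,1)$. Give each of two firms a captive mass $\rho/(1+\rho)$, and let the other consumers see both. If one firm draws $t$ uniformly from $[1,1/\rho]$, the other sells to a mass $\rho\min\{t,1/\rho\}/(1+\rho)$ by posting $t$. So it is an equilibrium for both to draw in this way. The transaction margin has the distribution $D_\rho$ with density
\[
\frac{2\rho^2}{(1-\rho^2)\mu^3}\quad\text{on }[\rho,1],
\]
and mean $2\rho/(1+\rho)$. The limiting cases are Bertrand competition, $D_0\coloneqq\delta_0$, and monopoly, $D_1\coloneqq\delta_1$.

\subsection{The Cubic Law}

\begin{theorem}\label{thm:cubic}
For a distribution $H$ on $[0,1]$, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $H$ arises in some market.
\item $r$ is continuous and concave on $[1,\infty)$.
\item On $(0,1)$, $H$ has a density $h$ such that $\mu^3h(\mu)$ is nondecreasing.
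\item $H=\int D_\rho\,\kappa(d\rho)$ for a probability measure $\kappa$ on $[0,1]$.
\end{enumerate}
The measure $\kappa$ is unique. If it has finite support, $H$ arises in a plain market.
\end{theorem}

All our necessary conditions come from one inequality. For a Borel set $B\subseteq[0,1]$ and $v\in(0,1]$, define
\[
W(B,v)\coloneqq\#\left\{i\in S\colon\mu_i\in B,\text{ and }\mu_j\ge v\text{ for all }j\in S\setminus\{i\}\right\}.
\]
This counts the firms with margins in $B$ that would make the sale by moving to just below $v$.

\begin{lemma}\label{lem:dev}
In every equilibrium, $v\,\E W(B,v)\le\E[M\one\{M\in B\}]$.
\end{lemma}

\begin{proof}
Let firm $i$ post $v'<v$ whenever its strategy selects a margin in $B$. It then sells whenever $i\in S$ and all its rivals in $S$ post at least $v$. Its expected profit on the event $\{\mu_i\in B\}$ cannot exceed what it earns on that event in equilibrium. These equilibrium earnings sum over $i$ to $\E[M\one\{M\in B\}]$. Sum the inequalities and let $v'\uparrow v$.
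\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
(a)$\Rightarrow$(b). Fix $1<a<b$ and let $B=[1/b,1/a]$. Suppose that $M\in B$. If two firms in $S$ post margins in $B$, both are counted in $W(B,1/b)$. If only one does, all its rivals post more than $1/a$, so it is counted in both $W(B,1/b)$ and $W(B,1/a)$. Hence
\begin{equation}\label{eq:count}
W(B,1/a)+W(B,1/b)\ge2\cdot\one\{M\in B\}.
\end{equation}
Lemma~\ref{lem:dev} gives $2\,\Prob(M\in B)\le(a+b)\,\E[M\one\{M\in B\}]$, that is,
\begin{equation}\label{eq:band}
\int_{[a,b]}\left(t-\frac{a+b}2\right)dr(t)\le0.
\end{equation}
The integrand equals $(b-a)/2$ at $b$ and is at least $-(b-a)/2$ elsewhere. So the $dr$-mass of $\{b\}$ is at most that of $[a,b)$, which vanishes as $a\uparrow b$. Thus $r$ is continuous on $(1,\infty)$, and it is right-continuous at $1$ by definition. Integrating \eqref{eq:band} by parts yields
\[
\frac{r(a)+r(b)}2\le\frac1{b-a}\int_a^br(t)\,dt.
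\]
A continuous function that is not concave lies strictly below its chord on the interior of some interval, which violates this inequality. So $r$ is concave.\footnote{This last step is the classical converse of the Hermite--Hadamard inequality. The step from (c) to (d) is Khintchine's representation of a monotone density as a mixture of uniform densities, applied to $r'$.}

(b)$\Rightarrow$(c). The function $r$ is locally absolutely continuous with a nonincreasing derivative. Changing variables, $H$ has the density $h(\mu)=r'(1/\mu)/\mu^3$ on $(0,1)$.

(c)$\Rightarrow$(d). Take $g(\mu)\coloneqq\mu^3h(\mu)$ to be right-continuous. Since $h$ is integrable, $g(0^+)=0$. A measure $\kappa$ satisfies $H=\int D_\rho\,\kappa(d\rho)$ exactly when it has the same atoms as $H$ at $0$ and $1$ and $\frac{2\rho^2}{1-\rho^2}\kappa(d\rho)=dg(\rho)$ on $(0,1)$. This defines a unique nonnegative measure. Its mass is one because $H$ and each $D_\rho$ have mass one.

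(d)$\Rightarrow$(a). Let two firms publicly observe $\rho\sim\kappa$ and then play the duopoly with that parameter. If $\kappa$ has finite support, we can instead place the duopolies side by side.
\end{proof}

\subsection{Economic Intuition}
Consider the sales made in a band of margins. If the runner-up is often in the band too, firms gain by cutting to the bottom of the band. If the runner-up is rarely there, they gain by moving to the top. When sales are bunched near the bottom, the cut is cheap and the increase is lucrative, and no frequency of close contests deters both. Inequality~\eqref{eq:band} gives the exact limit: \emph{the average margin in any band is at least the harmonic mean of its endpoints}. The consideration structure drops out when the two constraints are added.

In particular, industry profit between the competitive and monopoly levels requires a minimum amount of dispersion.

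\begin{corollary}\label{cor:duopoly}
If $H$ arises in some market and has mean $\pi\in(0,1)$, then it is a mean-preserving spread of $D_\rho$, where $\rho=\pi/(2-\pi)$.
\end{corollary}

\begin{proof}
The function $R_\rho$ of $D_\rho$ is a multiple of $(w-1)^2$ on $[1,1/\rho]$ and equals $\pi w-1$ from $1/\rho$ on. By \eqref{eq:R}, $R(w)\ge\pi w-1$, so $R\ge R_\rho$ on $[1/\rho,\infty)$. Since $r$ is concave and nonnegative,
\[
\frac{R(w)}{(w-1)^2}=\int_0^1\frac{r(1+u(w-1))}{w-1}\,du
\]
is nonincreasing in $w$. So $R\ge R_\rho$ on $[1,1/\rho]$ as well.
\end{proof}

\section{Equilibrium Characterization}\label{sec:char}

Now fix a count distribution $\beta$ with largest count $K$ and $0<\beta_1<1$. Line up the noncaptive consumers on $(0,1-\beta_1]$ in increasing order of their counts. The consumer at position $u$ has count
\[
k(u)\coloneqq\min\{k\colon\beta_2+\dots+\beta_k\ge u\},
\]
and we set $k(u)\coloneqq K$ for $u>1-\beta_1$. Let
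\[
A(y)\coloneqq\int_0^yk(u)\,du,\qquad\text{and}\qquad\Lambda(y)\coloneqq A(y)-y.
\]
Any mass $y$ of noncaptive consumers rejects at least $\Lambda(y)$ quotes. The function $\Lambda$ is convex, with slopes between $1$ and $K-1$.

\begin{definition}
The set $\HH(\beta)$ consists of the distributions $H$ on $[0,1]$ such that
\begin{gather}
H\text{ obeys the cubic law, Theorem~\ref{thm:cubic}(c);}\tag{C1}\label{C1}\\
\E M\ge\beta_1;\tag{C2}\label{C2}\\
\Lambda\big(z(w)-\min\{\beta_1,r(w)\}\big)\le R(w)\quad\text{for all }w\ge1.\tag{C3}\label{C3}
\end{gather}
\end{definition}

\begin{theorem}\label{thm:main}
A distribution arises in some market with count distribution $\beta$ if and only if it belongs to $\HH(\beta)$. Moreover:
\begin{enumerate}[label=(\alph*),nosep]
\item Every member of $\HH(\beta)$ that is a finite mixture of the $D_\rho$ arises in a plain market with count distribution $\beta$. These members are weakly dense in $\HH(\beta)$.
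\item For each $n\ge K$, every member of $\HH(\beta)$ arises, for suitable signals, with $n$ firms and the symmetric structure $\Prob(S=T)=\beta_{|T|}/\binom n{|T|}$.
\end{enumerate}
\end{theorem}

Up to closure, then, asymmetric consideration and private information generate the same transaction prices.

\begin{proof}[Proof of necessity]
Theorem~\ref{thm:cubic} gives \eqref{C1}. Lemma~\ref{lem:dev} with $v=1$ gives
\[
\Prob(|S|=1,\ M\in B)\le\E[M\one\{M\in B\}].
\]
For $B=[0,1]$ this is \eqref{C2}. For $B=[1/w,1]$ it shows that the captives with $M\in B$ have mass at most $\min\{\beta_1,r(w)\}$. So the noncaptives with $M\in B$ have mass at least $z(w)-\min\{\beta_1,r(w)\}$. For the same $B$ we have $W(B,1/w)=|S|\one\{M\in B\}$. Lemma~\ref{lem:dev} and \eqref{eq:R} then give
\[
\E\left[(|S|-1)\one\{M\in B\}\right]\le wr(w)-z(w)=R(w).
\]
The left side is the number of quotes that those noncaptives reject, so \eqref{C3} follows.
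\end{proof}

Sufficiency is proved in Appendix~\ref{app:main}. We first give each winning firm just enough close rivals to deter price increases. The cubic law ensures that these rivals do not want to cut their own prices. The slack in their constraints is room for further losing quotes, and room left unused at high prices remains available at lower ones. Condition~\eqref{C3} says that this room never runs out as we add the quotes that $\beta$ requires.

\section{Margin Envelopes}\label{sec:env}

The extremal members of $\HH(\beta)$ come from making \eqref{C3} bind. Let $q_k\coloneqq\sum_{l\le k}l\beta_l$ and
\[
\bar\pi\coloneqq\beta_1\exp\int_0^{1-\beta_1}\frac{du}{A(u)+\beta_1}=\beta_1\prod_{k=2}^K\left(\frac{q_k}{q_{k-1}}\right)^{1/k}.
\]
For a parameter $y^*\in[0,1-\beta_1]$ and for $y\in(0,1-\beta_1]$, define
\begin{equation}\label{eq:L}
\hat r(y)\coloneqq\beta_1\exp\int_{y^*}^y\frac{du}{A(u)+\beta_1\one\{u>y^*\}},\qquad
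\hat w(y)\coloneqq\frac{A(y)+\min\{\beta_1,\hat r(y)\}}{\hat r(y)}.
\end{equation}
The integrals are elementary because $A$ is piecewise linear. For each $\pi\in[\beta_1,\bar\pi]$, exactly one $y^*$ gives $\hat r(1-\beta_1)=\pi$, and then $\hat w(1-\beta_1)=q_K/\pi$.

Let $L_\pi$ be the distribution whose profit function $r_\pi$ satisfies $r_\pi(\hat w(y))=\hat r(y)$ and equals $\pi$ beyond $q_K/\pi$. Let $U_\pi$ be the distribution with profit function $\min\{\pi,r_{\bar\pi}\}$. Finally, write $\underline H\coloneqq L_{\beta_1}$ and $\overline H\coloneqq L_{\bar\pi}=U_{\bar\pi}$.

\begin{theorem}\label{thm:envelope}
For each $\pi\in[\beta_1,\bar\pi]$, the distributions $L_\pi$ and $U_\pi$ are well defined and have mean $\pi$. Each arises in a plain market with count distribution $\beta$ and at most $K(K+1)$ firms. For every $H\in\HH(\beta)$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\underline H\preceq H$.
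\item The mean $\pi$ of $H$ lies in $[\beta_1,\bar\pi]$, and $L_\pi\preceq H\preceq U_\pi$.
\item $\overline H$ first-order stochastically dominates $H$.
\end{enumerate}
\end{theorem}

Part (c) is the bound of \citet{BBM}, which we rederive on the way to (b). The proof is in Appendix~\ref{app:env}.

The markets that generate $\underline H$ and $\overline H$ are both organized in price tiers, and consumers with more quotes buy from cheaper tiers. They differ in where the captives shop. Under $\overline H$, captives belong to separate firms that post the monopoly price. Under $\underline H$, they are spread over all tiers so that each firm earns exactly the value of its captives.

\begin{example}
Let $\beta_1=\beta_2=\beta_3=1/3$. Industry profit ranges from $1/3$ to $\bar\pi=2^{1/3}/\sqrt3\approx0.73$. In the market that generates $\underline H$, consumers with two quotes pay margins above $[1+2(5/2)^{1/3}]^{-1}\approx0.27$. Those with three quotes pay between $1/6$ and that level.
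\end{example}

\section{Pass-Through and Welfare}\label{sec:pass}

\emph{Average pass-through} is the response of the average buyer's price to cost, with the equilibrium in margins held fixed:\footnote{Each buyer has equal weight. Under unit demand, $\tau(H)=1-\E M$ is the industry pass-through rate of \citet{AW}.}
\[
\tau(H)\coloneqq\int\phi_c(\mu,c)\,dH(\mu).
\]
Consumer surplus, up to a constant, is the expectation under $H$ of $\mathrm{CS}(\mu)\coloneqq\int_{\phi(\mu,c)}^1x(p)\,dp$. The next result applies to both.

\begin{theorem}\label{thm:pass}
Let $\psi\colon[0,1]\to\mathbb R$ be continuous, and consider the equilibrium pairs $(\E M,\E\psi(M))$.
\begin{enumerate}[label=(\alph*)]
\item Across all markets, they form the convex hull of the curve
\[
\left\{\left(\frac{2\rho}{1+\rho},\int\psi\,dD_\rho\right)\colon\rho\in[0,1]\right\}.
\]
Each point is attained in a plain market with at most four firms.
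\item If $\psi$ is concave, then across markets with count distribution $\beta$ they form the set
\[
\left\{(\pi,u)\colon\beta_1\le\pi\le\bar\pi,\ \int\psi\,dU_\pi\le u\le\int\psi\,dL_\pi\right\}.
\]
Each point is attained in a plain market with count distribution $\beta$. If $\psi$ is also nonincreasing, the range of $\E\psi(M)$ is $\left[\int\psi\,d\overline H,\int\psi\,d\underline H\right]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The curve in (a) is compact and connected, and Theorem~\ref{thm:cubic} identifies the attainable set with its convex hull. By the Fenchel--Bunt theorem, every point in the convex hull of a connected subset of $\mathbb R^2$ is a mixture of two of its points. So two duopolies suffice. The bounds in (b) follow from Theorems~\ref{thm:main} and~\ref{thm:envelope}. Placing the extremal markets side by side attains all intermediate values.
\end{proof}

\begin{corollary}\label{cor:pass}
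Fix the count distribution $\beta$.
\begin{enumerate}[label=(\alph*),nosep]
\item Suppose $x(p)=1+b(1-p)$ or $x(p)=\mathrm e^{b(1-p)}$, with $0\le b<1/(1-c)$. The set of equilibrium values of average pass-through is exactly $[\tau(\overline H),\tau(\underline H)]$.
\item Suppose $\varepsilon$ is nondecreasing, as it is for log-concave and constant-elasticity demand. Theorem~\ref{thm:pass}(b) with $\psi=\mathrm{CS}$ gives all equilibrium pairs of profit and consumer surplus, and $\underline H$ maximizes consumer surplus.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to show that $\phi_c$ and $\mathrm{CS}$ are decreasing and concave in $\mu$. For (b), this follows from $\mathrm{CS}'(\mu)=-(1-c)x(1)/[1-\varepsilon(\phi(\mu,c))]$.

For (a), $b=0$ gives $\phi_c=1-\mu$. Otherwise, let $\lambda\coloneqq b(1-c)\in(0,1)$ and $s\coloneqq(p-c)/(1-c)$. With linear demand, $\mu=s(1+\lambda(1-s))$, and \eqref{eq:phi} becomes
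\[
\phi_c=\frac12+\frac1{4\lambda}\left(\xi-\frac{1-\lambda^2}\xi\right),\qquad\xi\coloneqq1+\lambda-2\lambda s=\sqrt{(1+\lambda)^2-4\lambda\mu}.
\]
This is increasing and concave in $\xi$, and $\xi$ is decreasing and concave in $\mu$. With exponential demand, $\mu=s\mathrm e^{\lambda(1-s)}$ is increasing and concave on $[0,1]$, so $s$ is increasing and convex in $\mu$. Moreover, $\phi_c=(1-s)/(1-\lambda s)$ is decreasing and concave in $s$.
\end{proof}

For any other demand function, the exact range of pass-through is the image of $\HH(\beta)$ under the linear functional $\tau$. Since $\Lambda$ is convex and piecewise linear, its endpoints are the values of two (infinite-dimensional) linear programs in $r$.

\section{Economic Applications}\label{sec:app}

\subsection{Inference from Prices}
Suppose an analyst observes transaction prices in one period and knows nothing about who considers whom.

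\begin{corollary}\label{cor:id}
Let demand be unit, and let transaction prices have a positive, continuously differentiable density $f$ on $[p_0,1]$. A cost $c\in(0,1)$ is consistent with equilibrium in some market if and only if
\[
\underline c\coloneqq\sup_{p\colon f'(p)<0}\left(p-\frac{3f(p)}{|f'(p)|}\right)\le c\le p_0,
\]
where $\sup\emptyset=-\infty$. If $0<\underline c\le p_0$ and $\bar p$ is the mean price, the identified set for average pass-through is $\left[\frac{1-\bar p}{1-\underline c},\frac{1-\bar p}{1-p_0}\right]$.
\end{corollary}

\begin{proof}
Here $\mu=(p-c)/(1-c)$, which must be nonnegative. The cubic law says that $(p-c)^3f(p)$ is nondecreasing, or $3f(p)+(p-c)f'(p)\ge0$. Apply Theorem~\ref{thm:cubic}, and note that $\tau=(1-\bar p)/(1-c)$.
\end{proof}

For instance, if the logarithm of the density falls at a rate of $0.1$ per cent of currency at some price, the markup at that price is at most thirty cents. If $\underline c>p_0$, the data reject every consideration structure and every information structure at once.

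When margins are observed, Theorem~\ref{thm:main} gives the identified set for search behavior. Since $\Lambda(y)\ge y$, with equality when $K=2$, condition \eqref{C3} is weakest when every noncaptive has two quotes. In that case it reads $z-R\le\min\{\beta_1,r\}$. The inequality $z-R\le r$ is the same as $(w-1)r\le2R$, which concavity implies. So the captive shares in $(0,1)$ consistent with a distribution that obeys the cubic law are exactly those with
\[
\sup_{w\ge1}\left[z(w)-R(w)\right]\le\beta_1\le\E M.
\]
Without restrictions such as symmetry, the distribution of transaction prices can never establish that anyone compares more than two sellers.

\subsection{Consumer Data}
\citet{AV19} show that segmenting a symmetric duopoly cannot help consumers. We can say exactly how far this conclusion extends.

\begin{corollary}\label{cor:data}
Let $\varepsilon$ be strictly increasing, and fix a symmetric consideration structure with count distribution $\beta$. The symmetric equilibrium without signals maximizes consumer surplus, across all signals and all equilibria, if and only if all noncaptive consumers have the same count.
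\end{corollary}

\begin{proof}
In that equilibrium, the CDF $G$ of each firm's $t$ solves the indifference condition $\sum_kk\beta_kG(t)^{k-1}=\beta_1t$ on $[1,q_K/\beta_1]$. Hence
\[
r=\beta_1G,\qquad y\coloneqq z-r=\sum_{k\ge2}\beta_kG^k,\qquad R=\sum_{k\ge2}(k-1)\beta_kG^k.
\]
If $K$ is the only noncaptive count, then $r=\beta_1(y/(1-\beta_1))^{1/K}$ and $t=1+Ky/r$. This is \eqref{eq:L} with $y^*=1-\beta_1$. So the outcome is $\underline H$, and Corollary~\ref{cor:pass}(b) applies.

Otherwise, when $0<G<1$, the mass $y$ includes some consumers with the highest count and omits some with the lowest noncaptive count. Thus $R>\Lambda(y)$, whereas \eqref{C3} binds for $\underline H$ on $[1,q_K/\beta_1]$ (Appendix~\ref{app:env}). The outcome is therefore a mean-preserving spread of $\underline H$ that differs from it. Since $\mathrm{CS}$ is strictly concave, consumers strictly prefer $\underline H$, which is attainable by Theorem~\ref{thm:main}(b).
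\end{proof}

In the model of \citet{Varian}, then, no information about consideration improves on the symmetric equilibrium for consumers. Once shoppers differ in how many quotes they collect, some information raises consumer surplus and leaves industry profit unchanged.

\section{Unequal Costs and Endogenous Consideration}\label{sec:ext}

The counting argument does not need a common cost.

\begin{proposition}
Let each firm's cost $c_i\le\bar c$ be a function of its own signal, and write $m_\gamma(p)\coloneqq(p-\gamma)x(p)$. Let $P$ be the transaction price and $C$ the seller's cost. In every equilibrium, for all $\bar c<a<b\le1$,
\[
\E\left[\left(\frac{m_C(P)}{m_C(a)}+\frac{m_C(P)}{m_C(b)}-2\right)\one\{a\le P\le b\}\right]\ge0.
\]
\end{proposition}

\begin{proof}
Define $W$ with prices in place of margins, and fix $v\in\{a,b\}$. Conditional on its signal and its own price, firm $i$ does not gain by moving to just below $v$. Divide this inequality by $m_{c_i}(v)>0$, integrate over $\{p_i\in[a,b]\}$, and sum over $i$. We obtain $\E W([a,b],v)\le\E[\one\{a\le P\le b\}\,m_C(P)/m_C(v)]$. Add the two inequalities and count as in \eqref{eq:count}.
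\end{proof}

With unequal costs, we claim only that this condition is necessary.

Our necessary conditions also hold, at each level of cost, when consideration results from advertising or from fixed-sample search. Lemma~\ref{lem:dev} requires only that a firm can change its price without changing $S$. This excludes sequential search, in which a high quote prompts another. Finally, our constructions exhibit an equilibrium with the desired outcome. We do not claim that it is the only equilibrium of the constructed market. The bounds themselves hold in all equilibria.

\appendix

\section{\texorpdfstring{\S\ref{sec:char}}{Section 4} Proofs}\label{app:main}

\subsection{Markets Built from Types}
Take a grid $1=w_0<w_1<\dots<w_J$, with $J\ge0$, and let $I_j\coloneqq[w_{j-1},w_j]$. A firm of type $j\in\{1,\dots,J\}$ draws $t$ from a continuous CDF $G_j$ with support $I_j$. A firm of type $0$ posts $t=1$, so we set $I_0\coloneqq\{1\}$ and $G_0\equiv1$ on $[1,\infty)$. A firm of type $\infty$ posts the margin zero.

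Each consumer has between $1$ and $K$ \emph{slots}, each marked with a type. We impose two rules. A consumer whose slots all have type $0$ has only one slot. A consumer with a slot of type $\infty$ has at least two slots, all of that type. For $0\le i\le J$ and $t\ge1$, define
\[
Q_i(t)\coloneqq\E\left[\sum_{\text{slots }\sigma\text{ of type }i}\ \prod_{\text{slots }\sigma'\ne\sigma}G_{\mathrm{type}(\sigma')}(t)\right],
\]
where the expectation is over consumers.

\begin{lemma}\label{lem:types}
Suppose there are constants $\pi_i\ge0$ such that $Q_i(t)\le\pi_it$ for all $t\ge1$, with equality on $I_i$. Then a plain market with $K$ firms of each type in use has an equilibrium with $r=\sum_i\pi_iG_i$. Its count distribution is the distribution of the number of slots.
\end{lemma}

\begin{proof}
Fill each consumer's slots of a given type with distinct firms of that type, chosen uniformly at random. A firm of type $i\le J$ that posts $t$ earns at most $Q_i(t)/(Kt)\le\pi_i/K$, since $Q_i$ resolves ties in its favor. The margin zero earns nothing. Under the prescribed strategies, ties for the lowest positive margin have probability zero, by continuity and the first rule. So the firm earns exactly $\pi_i/K$ at $G_i$-almost every $t$. A firm of type $\infty$ always faces a rival at margin zero and cannot earn a profit. The strategies are therefore an equilibrium, and the profit earned at reciprocal margins up to $w$ is $\sum_i\pi_iG_i(w)$.
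\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a): Construction}
Let $H\in\HH(\beta)$ be a finite mixture of the $D_\rho$. Equivalently, there is a grid such that $r$ is linear and strictly increasing on each $I_j$, $j\ge1$, and constant after $w_J$. Let $G_j$ be uniform on $I_j$. Set
\[
\pi_0\coloneqq r(1),\quad\Delta_0\coloneqq0,\quad\pi_j\coloneqq r(w_j)-r(w_{j-1}),\quad\Delta_j\coloneqq w_j-w_{j-1},
\]
so that $r=\sum_j\pi_jG_j$. Let $y_j\coloneqq z(w_j)-\min\{\beta_1,r(w_j)\}$. Condition \eqref{C3} at $w=1$ gives $y_0=0$, so $\pi_0\le\beta_1$. Condition \eqref{C2} gives $y_J=z(w_J)-\beta_1$.

\smallskip\noindent\textbf{1. Initial slots.} We divide consumers into groups according to the type from which they will buy. Group $0$ is a mass $\pi_0$ of captives of type $0$. Group $j\in\{1,\dots,J\}$ consists of:
\begin{itemize}[nosep]
\item a mass $\pi_j$ with one slot of type $j$;
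\item for each $1\le i<j$, a mass $\pi_j\Delta_i$ with one slot of type $j$ and one of type $i$;
\item a mass $\pi_j\Delta_j/2$ with two slots of type $j$.
\end{itemize}
The mass of group $j$ is $\pi_j(w_{j-1}+\Delta_j/2)=z(w_j)-z(w_{j-1})$. The remaining mass $1-z(w_J)$ is group $\infty$.

\smallskip\noindent\textbf{2. Counts.} Among the one-slot consumers of group $j\ge1$, designate as captive a mass
\[
\min\{\beta_1,r(w_j)\}-\min\{\beta_1,r(w_{j-1})\}\in[0,\pi_j].
\]
Together with group $0$, captives have mass $\beta_1$. The rest of group $j$ has mass $y_j-y_{j-1}$. Label these consumers by $u\in(y_{j-1},y_j]$, and add \emph{extra} slots until consumer $u$ has $k(u)$ slots. This is possible because $k(u)\ge2$. Label group $\infty$ by $u\in(y_J,1-\beta_1]$, and give consumer $u$ exactly $k(u)$ slots of type $\infty$. The count distribution is now $\beta$.

Let $E_l\ge0$ be the mass of extra slots in group $l$. In groups $0,\dots,j$, the slots beyond each consumer's first have mass $\Lambda(y_j)$. Of these, a mass $z(w_j)-r(w_j)$ was placed in Step 1. By \eqref{C3},
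\begin{equation}\label{eq:need}
\sum_{l=1}^jE_l\le R(w_j)-z(w_j)+r(w_j).
\end{equation}

\smallskip\noindent\textbf{3. Types of the extra slots.} For $0\le i<l\le J$, let $s_{il}\coloneqq\pi_i\Delta_l-\pi_l\Delta_i$. This is nonnegative, trivially for $i=0$ and by concavity of $r$ for $i\ge1$. Moreover,
\[
\sum_{i<l}s_{il}=r(w_{l-1})\Delta_l-\pi_l(w_{l-1}-1)
=\Delta_l\left(r(w_{l-1})+\frac{\pi_l}2\right)-\pi_l\left(w_{l-1}+\frac{\Delta_l}2\right)+\pi_l.
\]
The last expression is the increment of $R-z+r$ over $I_l$. That function vanishes at $1$, so \eqref{eq:need} says that $\sum_{l\le j}E_l\le\sum_{l\le j}\sum_{i<l}s_{il}$ for every $j$.

Now proceed through $l=1,\dots,J$. At stage $l$, add $s_{il}$ units of each type $i<l$ to a stock, and withdraw any $E_l$ units. By the last inequality, the stock always suffices. If $g_{il}$ units of type $i$ are withdrawn at stage $l$, then
\begin{equation}\label{eq:stock}
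\sum_{i<l}g_{il}=E_l,\qquad\text{and}\qquad\sum_{l=i+1}^jg_{il}\le\sum_{l=i+1}^js_{il}\quad\text{for all }i<j.
\end{equation}
When $E_l>0$, give each extra slot in group $l$ the type $i$ with probability $g_{il}/E_l$. Both rules on slots are satisfied.

\smallskip\noindent\textbf{4. Incentives.} At $t=w_j$, a slot counts toward $Q_i$ exactly when it has type $i$ and all the consumer's other slots have type at most $j$.

If $j\ge i$, these are the type-$i$ slots of groups $i,\dots,j$. Group $i$ has a mass $\pi_iw_i$ of them. By \eqref{eq:stock},
\[
Q_i(w_j)=\pi_iw_i+\sum_{l=i+1}^j(\pi_l\Delta_i+g_{il})\le\pi_iw_i+\sum_{l=i+1}^j\pi_i\Delta_l=\pi_iw_j.
\]
If $j<i$, only group $i$ contributes, and only through consumers whose second slot in Step 1 is absent or has type at most $j$. Hence $Q_i(w_j)\le\pi_i(1+\Delta_1+\dots+\Delta_j)=\pi_iw_j$.

On each cell of the grid, $Q_i$ is a nonnegative combination of products of nonnegative, nondecreasing affine functions. It is therefore convex there, and $Q_i(t)\le\pi_it$ extends from the grid to $[1,w_J]$. The inequality persists beyond $w_J$, where $Q_i$ is constant.

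Finally, $Q_0(1)=\pi_0$. For $i\ge1$ and $t\in I_i$, only group $i$ contributes, and its extra slots all have lower types. Thus $Q_i(t)=\pi_iw_{i-1}+\pi_i\Delta_iG_i(t)=\pi_it$. Lemma~\ref{lem:types} completes the construction.\qed

\subsection{Proof of Theorem~\ref{thm:main}(a): Density}
Let $V_H(w)$ be the left side of \eqref{C3} minus the right side. By \eqref{eq:R},
\begin{equation}\label{eq:V}
V_H(w)=\Lambda\big((w-1)r(w)+(r(w)-\beta_1)^+-R(w)\big)-R(w).
\end{equation}
This is convex in $H$, because $r$ and $R$ are linear in $H$ and $\Lambda$ is increasing and convex.

Choose $\eta>0$ with $3\eta/2<1-\beta_1$ and $3\eta(K-1)\le\beta_1$. Let $H^\circ$ have profit function $\beta_1+\eta\min\{w-1,1\}$. It obeys \eqref{C1}, has mean $\beta_1+\eta$, and has an atom of size $1-\beta_1-3\eta/2$ at zero. Its functions satisfy $z(w)-\beta_1\le3\eta(w-1)/2$ and $R(w)\ge\beta_1(w-1)$. Hence $V_{H^\circ}(w)\le-\beta_1(w-1)/2$.

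By mixing with a small amount of $H^\circ$, it suffices to approximate those $H\in\HH(\beta)$ for which
\[
\E M>\beta_1,\qquad z(\infty)<1,\qquad\text{and}\qquad V_H(w)\le-\zeta(w-1)\ \text{ for some }\zeta>0.
\]
Fix $\delta>0$. The function $r$ is bounded, nondecreasing, continuous, and concave. Let $\tilde r$ interpolate it linearly on a finite grid of mesh at most $\delta$, and be constant after the last grid point. If the grid is fine and long enough, then $0\le r-\tilde r\le\delta$. It follows that $0\le R(w)-\tilde R(w)\le\delta(w-1)$.

The mass of positive margins implied by $\tilde r$ is $\tilde r(1)+\int_1^\infty t\,\tilde r'(t)\,dt\le z(\infty)+\delta$. For small $\delta$ this is below one. So $\tilde r$ defines a distribution $\tilde H$, with the remaining mass at zero. It is a finite mixture of the $D_\rho$, and it satisfies \eqref{C2} for small $\delta$. Since $\Lambda$ is increasing with slope at most $K-1$, equation \eqref{eq:V} gives
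\[
V_{\tilde H}(w)\le V_H(w)+K\delta(w-1).
\]
Thus \eqref{C3} holds when $\delta\le\zeta/K$. As $\delta\to0$, $\tilde z=w\tilde r-\tilde R$ converges pointwise to $z$, so $\tilde H$ converges weakly to $H$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
Let $H\in\HH(\beta)$. By part (a), there are equilibria of plain markets with count distribution $\beta$ whose margin distributions converge to $H$. For each, consider the joint law of the count and of the consumer's list of quoted margins, in uniformly random order. These laws live on the compact space $\bigsqcup_{k=1}^K[0,1]^k$, so a subsequence converges weakly to some $\Gamma$. Under $\Gamma$ the count has distribution $\beta$, the list is exchangeable, and its minimum $M$ has distribution $H$.

Let $\chi\ge0$ be continuous and $v\in(0,1]$. Integrating Lemma~\ref{lem:dev} over the upper level sets of $\chi$ shows that each approximating law satisfies
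\begin{equation}\label{eq:obey}
v\,\E\left[\sum_i\chi(\mu_i)\one\{\mu_j>v\text{ for all }j\ne i\}\right]\le\E[M\chi(M)].
\end{equation}
The integrand on the left is bounded and lower semicontinuous, and the one on the right is continuous. So \eqref{eq:obey} holds under $\Gamma$. Both sides are integrals of $\chi$ against finite Borel measures, so it also holds when $\chi$ is the indicator of a Borel set.

We now use recommendations as signals, as in \citet{BM}. Draw a list from $\Gamma$ and assign its entries to distinct firms, chosen uniformly from the $n$ firms. These firms form $S$. Each is told only its own entry, and the others are told that they are not considered. Let every firm in $S$ post its entry.

By symmetry, each firm accounts for a fraction $1/n$ of either side of \eqref{eq:obey}. Hence, for almost every recommendation, the conditional profit from obeying is at least
\[
v\,\Prob(\text{all rivals in $S$ post more than }v\mid\text{recommendation})
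\]
for all rational $v\in(0,1]$ simultaneously. A deviation to any $v_0>0$ earns at most $v_0$ times the conditional probability that all rivals post at least $v_0$. That is the limit of the displayed expression as $v\uparrow v_0$. So obedience is an equilibrium.\qed

\section{\texorpdfstring{\S\ref{sec:env}}{Section 5} Proofs}\label{app:env}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]\

\smallskip\noindent\textbf{1. The distributions are well defined.} Fix $\pi$, and write $\bar w\coloneqq q_K/\pi$ and $e(y)\coloneqq\one\{y\le y^*\}$. Since $\hat r(y)\le\beta_1$ exactly when $y\le y^*$, equation \eqref{eq:L} gives
\[
(\hat w-e)\hat r=A+\beta_1(1-e),\qquad\hat r'=\frac1{\hat w-e},\qquad\hat w'=\frac{k-1}{\hat r},
\]
where the derivatives exist except at finitely many points. If $y^*=0$, then $(\hat w,\hat r)\to(1,\beta_1)$ as $y\downarrow0$. If $y^*>0$, then near zero $\hat r$ is proportional to $y^{1/k(0^+)}$ with $k(0^+)\ge2$, so $(\hat w,\hat r)\to(1,0)$. In either case $r_\pi$ is continuous and strictly increasing on $[1,\bar w]$, and
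\begin{equation}\label{eq:ode}
\frac{r_\pi'(w)}{r_\pi(w)}=\frac1{(k-1)(w-e)}.
\end{equation}
Here $k$ and $e$ are evaluated at $y=\hat w^{-1}(w)$, so $k$ is nondecreasing in $w$ and $e$ is nonincreasing.

At $w=\hat w(y)$ we have
\[
R_\pi=\int_0^y\hat r\,\hat w'=\Lambda(y),\qquad\text{and}\qquad z_\pi=wr_\pi-R_\pi=y+\min\{\beta_1,r_\pi\}.
\]
In particular, $z_\pi(\bar w)=1$. So $L_\pi$ is a probability distribution with mean $\pi$, and \eqref{C3} holds for it with equality on $[1,\bar w]$. The distribution $U_\pi$ is obtained from $L_{\bar\pi}$ by moving the margins below a cutoff to zero, and it also has mean $\pi$.

\smallskip\noindent\textbf{2. They arise in plain markets.} We first treat $L_\pi$, and write $r=r_\pi$. Divide $(0,1-\beta_1]$ into at most $K$ intervals $(y_{j-1},y_j]$ on which $(k,e)$ takes a constant value $(k_j,e_j)$. Let $w_j\coloneqq\hat w(y_j)$, with $w_0=1$. By \eqref{eq:ode}, there are constants $b_j>0$ with
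\begin{equation}\label{eq:tier}
e_j+b_jr(t)^{k_j-1}=t\quad\text{on }I_j.
\end{equation}
Also by \eqref{eq:ode}, $r(t)^{k_j-1}/(t-e_j)$ is nondecreasing on $(1,w_j]$, because $k\le k_j$ and $e\ge e_j$ there. Therefore
\begin{equation}\label{eq:tier2}
e_j+b_jr(t)^{k_j-1}\le t\quad\text{on }[1,w_j].
\end{equation}

Set $\pi_0\coloneqq r(1)$ and $\pi_j\coloneqq r(w_j)-r(w_{j-1})$, and let $G_j(t)\coloneqq[r(t)-r(w_{j-1})]/\pi_j$ on $I_j$. Then $\sum_{i\le j}\pi_iG_i(t)=r(t\wedge w_j)$, where $\wedge$ denotes the minimum.

Give type $0$ a captive mass $\pi_0$, and type $j\ge1$ a captive mass $e_j\pi_j$. These masses sum to $\beta_1$. For each $j\ge1$ and each tuple $(i_1,\dots,i_{k_j})\in\{0,\dots,j\}^{k_j}$ whose largest entry is $j$, create a mass
\[
\frac{b_j}{k_j}\,\pi_{i_1}\cdots\pi_{i_{k_j}}
\]
of consumers with those slots. Call them group $j$. By \eqref{eq:tier}, the mass of group $j$ is
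\[
\frac{b_j}{k_j}\left[r(w_j)^{k_j}-r(w_{j-1})^{k_j}\right]=\int_{w_{j-1}}^{w_j}(t-e_j)r'(t)\,dt=y_j-y_{j-1}.
\]
So the count distribution is $\beta$, and both rules on slots hold.

Group $i\ge1$ contributes $\pi_ib_ir(t\wedge w_i)^{k_i-1}$ to $Q_i(t)$. In a group $l>i$, the slots that accompany a type-$i$ slot must include one of type $l$. That group therefore contributes
\[
\pi_ib_l\left[r(t\wedge w_l)^{k_l-1}-r(t\wedge w_{l-1})^{k_l-1}\right]=\pi_i\,(t\wedge w_l-t\wedge w_{l-1}).
\]
Adding the captives, we get $Q_0(t)=\pi_0\,(t\wedge w_J)$ and, for $i\ge1$,
\[
Q_i(t)=\pi_i\left[e_i+b_ir(t\wedge w_i)^{k_i-1}+t\wedge w_J-t\wedge w_i\right].
\]
By \eqref{eq:tier} and \eqref{eq:tier2}, $Q_i(t)\le\pi_it$, with equality on $I_i$. Lemma~\ref{lem:types} applies.

For $U_\pi$, use the construction for $y^*=0$, but end the last interval at the point $y_J$ where $\hat r$ reaches $\pi$. (If $\pi=\beta_1$, take $J=0$ and $y_0=0$.) Give each remaining consumer $u\in(y_J,1-\beta_1]$ exactly $k(u)$ slots of type $\infty$. The verification is unchanged. Each construction uses at most $K+1$ types.

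\smallskip\noindent\textbf{3. Lower bounds.} Let $\Theta(s)\coloneqq s+\Lambda^{-1}(s)$, an increasing function with Lipschitz constant at most $2$. By \eqref{eq:R}, condition \eqref{C3} is equivalent to
\begin{equation}\label{eq:diff}
\max\{(w-1)r(w),\ wr(w)-\beta_1\}\le\Theta(R(w)).
\end{equation}
Fix $\pi\in[\beta_1,\bar\pi]$, and let $H\in\HH(\beta)$ have mean at least $\pi$. For $w\ge\bar w$ we have $R(w)\ge\pi w-1=R_\pi(w)$.

On $(1,\bar w]$, the left side of \eqref{eq:diff} is strictly increasing in $r(w)$, and $L_\pi$ satisfies \eqref{eq:diff} with equality. So $R(w)\le R_\pi(w)$ implies $r(w)\le r_\pi(w)$. In other words, the continuously differentiable function $R_\pi-R$ has a nonnegative derivative wherever it is nonnegative. If it were positive at some point of $(1,\bar w)$, it would still be positive at $\bar w$, a contradiction. Thus $R\ge R_\pi$ everywhere, and $L_\pi\preceq H$. By \eqref{C2}, the case $\pi=\beta_1$ proves (a).

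\smallskip\noindent\textbf{4. Upper bounds.} Let $H\in\HH(\beta)$. On $[1,q_K/\bar\pi]$ we have $wr_{\bar\pi}=\beta_1+\Theta(R_{\bar\pi})$, while \eqref{eq:diff} gives $wr\le\beta_1+\Theta(R)$. Hence $(R-R_{\bar\pi})'\le2(R-R_{\bar\pi})^+$. Both functions vanish at $1$, so Gr\"onwall's inequality yields $R\le R_{\bar\pi}$ on this interval. It follows that, on the same interval,
\[
r\le r_{\bar\pi},\qquad\text{and}\qquad z\le\beta_1+\Lambda^{-1}(R)\le\beta_1+\Lambda^{-1}(R_{\bar\pi})=z_{\bar\pi}.
\]
Beyond the interval, $z\le1=z_{\bar\pi}$. This proves (c).

The mean $\pi$ of $H$ therefore lies in $[\beta_1,\bar\pi]$, and Step 3 gives $L_\pi\preceq H$. Since $r\le\pi$ everywhere and $r_{\bar\pi}=\bar\pi$ beyond $q_K/\bar\pi$, we have $r\le\min\{\pi,r_{\bar\pi}\}$ on $[1,\infty)$. Integrating gives $H\preceq U_\pi$, which completes (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Albrecht(2020)]{Albrecht}
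B.~C. Albrecht. Price competition and the use of consumer data. Working paper, 2020.

\bibitem[Albrecht and Whitmeyer(2026)]{AW}
B.~C. Albrecht and M.~Whitmeyer. Pass-through with price dispersion. arXiv:2601.17964, 2026.

\bibitem[Armstrong and Vickers(2019)]{AV19}
M.~Armstrong and J.~Vickers. Discriminating against captive customers. \emph{American Economic Review: Insights}, 1(3):257--272, 2019.

\bibitem[Armstrong and Vickers(2022)]{AV22}
M.~Armstrong and J.~Vickers. Patterns of competitive interaction. \emph{Econometrica}, 90(1):153--191, 2022.

\bibitem[Babaioff et~al.(2013)]{BLN}
M.~Babaioff, B.~Lucier, and N.~Nisan. Bertrand networks. In \emph{Proceedings of the 14th ACM Conference on Electronic Commerce}, 2013. arXiv:1304.6806.

\bibitem[Bergemann et~al.(2021)]{BBM}
D.~Bergemann, B.~Brooks, and S.~Morris. Search, information, and prices. \emph{Journal of Political Economy}, 129(8):2275--2319, 2021.

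\bibitem[Bergemann and Morris(2016)]{BM}
D.~Bergemann and S.~Morris. Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics}, 11(2):487--522, 2016.

\bibitem[Burdett and Judd(1983)]{BJ}
K.~Burdett and K.~L. Judd. Equilibrium price dispersion. \emph{Econometrica}, 51(4):955--969, 1983.

\bibitem[Chen et~al.(2025)]{CSZ}
Y.~Chen, X.~Shi, and J.~Zhang. Welfare of competitive price discrimination with captive consumers. Working Paper 790, Department of Economics, University of Toronto, 2025.

\bibitem[Hajiaghayi and Shin(2026)]{HS}
M.~Hajiaghayi and S.~Shin. Settling the time and structural complexity of Bertrand networks. arXiv:2611.22216, 2026.

\bibitem[Hong and Shum(2006)]{HongShum}
H.~Hong and M.~Shum. Using price distributions to estimate search costs. \emph{RAND Journal of Economics}, 37(2):257--275, 2006.

\bibitem[Shaked and Shanthikumar(2007)]{SS}
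M.~Shaked and J.~G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.

\bibitem[Tekdir(2026)]{Tekdir}
I.~Tekdir. The welfare limits of market segmentation with captive consumers. arXiv:2610.39139, 2026.

\bibitem[Varian(1980)]{Varian}
H.~R. Varian. A model of sales. \emph{American Economic Review}, 70(4):651--659, 1980.

\bibitem[Weyl and Fabinger(2013)]{WF}
E.~G. Weyl and M.~Fabinger. Pass-through as an economic tool: Principles of incidence under imperfect competition. \emph{Journal of Political Economy}, 121(3):528--583, 2013.

\end{thebibliography}
\end{document}
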